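\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Existence of Incompressible Fractional Hall Hexatics, Crystals, and Smectics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fractional quantum Hall fluid can break a continuous spatial symmetry without losing its charge gap. I prove this at filling $1/3$ for explicit continuum hamiltonians in two or four degenerate Landau levels, whose exact ground states are a Hall hexatic, a Hall crystal, and a Hall smectic. Each has true long range order and gapless Goldstone modes. The charge gap nevertheless survives the thermodynamic limit, and the Hall conductance is $e^2/3h$ under arbitrarily weak pinning. The main tool is an inequality which bounds the energy of the ordered system from below in terms of that of the Laughlin liquid, at every particle number.
\end{abstract}

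\maketitle

Incompressibility and a broken continuous symmetry make opposite demands on a spectrum. The first requires a gap for charge, and the second forbids one for neutral excitations. That a quantum Hall system might do both was first proposed for crystals~\cite{TAH}. Balents~\cite{Balents} used Chern--Simons theory and postulated Landau actions to describe fractional Hall hexatics, smectics, and crystals. Such states have since been studied with more refined field theories~\cite{fields}, trial wavefunctions~\cite{trial}, and microscopic models~\cite{micro,Pu}. In particular, the finite size calculations of Ref.~\cite{Pu} indicate a nematic transition at which the neutral gap closes and the charge gap does not. To my knowledge, this coexistence has not been proved for any fractional Hall hamiltonian. The gap of the Laughlin \emph{liquid} was established recently~\cite{OAI,SK,othergaps}, but those proofs bound the entire spectrum above the zero modes. Neither they nor the bound of the charge gap by the neutral gap~\cite{LNWY} give a charge gap once there is a Goldstone mode.

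This letter supplies a proof for all three orders of Ref.~\cite{Balents}. The models are ferromagnets in the Landau level index. Their exact ground states are of a standard kind~\cite{QHF}, and coherence between levels is known from Hartree--Fock theory to produce spatial order~\cite{orbital}. The new step is Eq.~(\ref{main}), which shows that no configuration of the Goldstone field can make excess charge cheap. At $\nu=1/3$ the charge gap then stays above a positive constant, while the neutral gap vanishes as a power of the system size. The one computer assisted input is a published identity of Ref.~\cite{SK}, stated in Eq.~(\ref{cert}). I also find the order parameters and the leading anisotropy of the hexatic structure factor, which is larger at small $q$ than predicted in Ref.~\cite{Balents}.

Take $N$ spinless electrons on a large square torus of side $L$, with arbitrary boundary twists. Set $\hbar$ and the magnetic length to one, so that $N_\phi=L^2/2\pi$. Each position ${\bf r}={\bf X}+\bm{\eta}$ is the sum of a guiding center and a cyclotron coordinate. I keep $2^d$ Landau levels, assumed degenerate, and label them by $d$ pseudospins $t_\mu\in\{0,1\}$. The level index $n$ and the wavevectors ${\bf G}_\mu$, which belong to the reciprocal lattice of the torus and stay bounded as $L\to\infty$, are
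\begin{equation}
\begin{array}{llll}
p\text{--atic:} & d=1, & n=pt_1, & {\bf G}_1=0,\\
\text{crystal:} & d=2, & n=t_1+2t_2, & {\bf G}_1\times{\bf G}_2\neq0,\\
\text{smectic:} & d=1, & n=t_1, & {\bf G}_1\neq0 .
\end{array}
\end{equation}
A state is then an antisymmetric lowest Landau level (LLL) wavefunction $\Psi(x)$, $x=({\bf x}_1,\dots,{\bf x}_N)$, with values in the pseudospin space. The hamiltonian is
\begin{equation}
H=U(H_L+H_X)U^\dagger,\quad
U=\prod_j e^{i\sum_\mu t_{j\mu}{\bf G}_\mu\cdot{\bf X}_j}.
\label{ham}
\end{equation}
The first term is Haldane's pseudopotential~\cite{Haldane} for $\nu=1/m$, with $m$ odd. It acts on the guiding centers only:
\begin{equation}
H_L=\sum_{l=1,3,\dots,m-2}\int\frac{d^2{\bf y}}{\pi}\,
A_l^\dagger({\bf y})A_l({\bf y}).
\end{equation}
Here $A_l({\bf y})$ removes a pair of relative angular momentum $l$ whose center of mass is in the coherent state at ${\bf y}$, and pseudospin indices are summed. It is bilinear in the operators $c_n({\bf y})$, $n\le l$, which annihilate the periodized symmetric gauge orbitals centered at ${\bf y}$.

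The second term is a ferromagnetic exchange. Let $\Pi^\mu_{ij}$ project the $\mu$th pseudospins of $i$ and $j$ on their singlet, and put $s_{ij}(x)=\sum_\mu\|\Pi^\mu_{ij}\Psi(x)\|^2$, $s_{ii}=0$. Let $D$ be the disk of center ${\bf z}$ and radius $R$ in the torus metric, and let $n_D$ be the number of ${\bf x}_i$ in it. With $[\,\cdot\,]=\int dx$ and a fixed exponent $0<\alpha<1$,
\begin{align}
\langle H_X\rangle&=\int_1^\infty\!\frac{dR}{R^{3+\alpha}}\int\! d^2{\bf z}\,[h_D],
\nonumber\\
h_D&=\frac1{n_D}\sum_{i<j\in D}s_{ij},
\label{HX}
\end{align}
where $h_D=0$ for an empty disk. Thus $\langle H_X\rangle=[\sum_{i<j}J_{ij}s_{ij}]$, with a coupling normalized by the local particle number. In a uniform fluid $J_{ij}\sim|{\bf x}_i-{\bf x}_j|^{-2-\alpha}$. In \emph{every} configuration, disks of radius $R$ contribute at most $\pi R^{-1-\alpha}dR$ to $\sum_jJ_{ij}$, so that
\begin{equation}
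\sum_jJ_{ij}\le C,\quad
\sum_jJ_{ij}|e^{i{\bf q}\cdot{\bf x}_i}-e^{i{\bf q}\cdot{\bf x}_j}|^2\le Cq^\alpha .
\label{tail}
\end{equation}
The interaction is therefore summable. Throughout, $C$ and $c$ are positive constants independent of $N$, $L$, and the twists.

The sum $H_L+H_X$ is invariant under magnetic translations and under a separate SU(2) for each pseudospin. Apart from the boundary conditions it is also isotropic. A translation by ${\bf u}$ multiplies $U$ by rotations of the pseudospins about $z$ through the angles ${\bf G}_\mu\cdot{\bf u}$, as for the persistent spin helix~\cite{helix}. Hence $H$ is translation invariant in all three cases, and rotation invariant in the first.

Both terms are nonnegative. Since the largest disks cover the torus, a zero mode of $H_X$ is totally symmetric in each pseudospin, and its orbital part is antisymmetric. The zero modes of $H_L$ among such functions exist precisely for $N\le N_\phi/m$, and at equality they are the $m$ Laughlin states $\Phi_L$~\cite{HR}. The ground space at $\nu=1/m$ is therefore spanned by
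\begin{align}
\Psi_\chi&=U\,\Phi_L\otimes\bigotimes_\mu\chi_\mu^{\otimes N},\nonumber\\
\chi_\mu&=\sqrt{1-f_\mu}\,|0\rangle+e^{i\phi_\mu}\sqrt{f_\mu}\,|1\rangle .
\label{ground}
\end{align}
The populations $\sum_it_{i\mu}$, of mean $Nf_\mu$, are conserved.

Let $E(N)$ be the lowest energy of $H$. Let $E_L(N)$ be that of $H_L$ for electrons \emph{without} pseudospin, taken to be infinite for $N>N_\phi$. The central result is that, for every $N$ and every odd $m$,
\begin{equation}
E(N)\ \ge\ c\min_{0\le j\le N}\{E_L(N-j)+j\}.
\label{main}
\end{equation}
For $m=3$ I will also show that, without pseudospin and on all large tori,
\begin{equation}
H_L^2\ge H_L/100 .
\label{Lgap}
\end{equation}
Together these give the charge gap,
\begin{equation}
E(N)=0\ \ (3N\le N_\phi),\quad E(N)\ge \frac{c}{100}\ \ (3N>N_\phi).
\label{charge}
\end{equation}
The case $3N=N_\phi+1$, a single excess charge $e/3$, is included.

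To prove Eq.~(\ref{main}), I transform away the pseudospins. The unitary $U$ may be dropped. I treat $d=1$. For $d=2$ the maps below are applied to each pseudospin, and their errors add because they are contractions.

Cut the torus open at a uniformly random origin and halve it repeatedly, alternating the two directions~\cite{tree}. A box of generation $g$ has longer side $r_g=2^{-\lfloor g/2\rfloor}L$. Given $x$, couple the pseudospins from small boxes to large. The halves of a box $P$, with spins $S_1$ and $S_2$, combine to $S_P=S_1+S_2-e_P$, where $e_P\ge0$ is an integer. I fix phases by taking the highest weight state to be a positive multiple of the Schwinger boson polynomial
\begin{equation}
(u_1v_2-v_1u_2)^{e_P}\,u_1^{2S_1-e_P}u_2^{2S_2-e_P}.
\label{schwinger}
\end{equation}
For almost every $x$, the list $e=\{e_P\}$ and the total $S^z$ label an orthonormal basis $|e,S^z\rangle_x$. Define an isometry into a \emph{fixed} auxiliary space by
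\begin{equation}
W(x)|e,S^z\rangle_x=|e,S^z\rangle,\qquad \Phi(x)=W(x)\Psi(x).
\end{equation}
The construction never refers to the electron labels. Each component of $\Phi$ is thus an antisymmetric wavefunction without pseudospin, and $\|\Phi\|=\|\Psi\|$. It is not confined to the LLL, because $W$ jumps when an electron crosses the edge of a box. Let $N_>$ count the electrons outside the LLL, and let $H_L$ act on those inside. The minimum in Eq.~(\ref{main}) is the bottom of the spectrum of $H_L+N_>$. It therefore suffices to show that, on average over the origin,
\begin{equation}
\langle H_L+N_>\rangle_\Phi\le C\langle H_L+H_X\rangle_\Psi .
\label{goal}
\end{equation}

The jumps can be removed near any chosen point ${\bf y}$. Let $B_y$ be the unit disk about ${\bf y}$, let $I$ be the set of $k_y$ electrons in it, and let $P_y$ be the smallest box containing $B_y$ (possibly the whole torus). Omit $I$ from all couplings up to and including that of the two halves of $P_y$. Then add $I$ with maximal spin, and continue as before. Let $W_y$ send the resulting states to $|e,S^z\rangle$ and annihilate their orthogonal complement. It is a contraction, $W_y\Psi$ is antisymmetric, and $W_y$ does not change as electrons move within $B_y$. Also $W_y=W$ when $k_y=0$. The total error is
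\begin{equation}
{\cal E}=\int d^2{\bf y}\,\big[k_y\|(W-W_y)\Psi(x)\|^2\big].
\end{equation}

This error controls the left side of Eq.~(\ref{goal}). Let $a$ be the Landau level lowering operator and ${\cal P}$ the LLL projector. Suppose $f$ is a one particle function and $af_y=0$ on each $B_y$. Put $F({\bf x})=\int d^2{\bf y}\,\vartheta({\bf x}-{\bf y})f_y({\bf x})$, where $\vartheta$ is smooth, has unit integral, and is supported in the unit disk. Both $F-f$ and $aF$ are integrals of $f_y-f$ against bounded kernels, the second because $\int\nabla\vartheta=0$. Since $1-{\cal P}\le a^\dagger a$,
\begin{equation}
\|(1-{\cal P})f\|^2\le C\int d^2{\bf y}\int_{B_y}|f-f_y|^2 .
\end{equation}
Apply this in each coordinate, with $f=\Phi$ and $f_y=W_y\Psi$. Summing over the electrons gives $\langle N_>\rangle_\Phi\le C{\cal E}$.

Next truncate each orbital in $A_l({\bf y})$ to $B_y$, and rescale it so that its LLL projection is the original orbital. Rotational symmetry about ${\bf y}$ makes this possible. Call the resulting bounded operator $\tilde A_l$. Each term of $\tilde A_l-A_l$ annihilates an electron outside the LLL, so $\int d^2{\bf y}\|(\tilde A_l-A_l)\Phi\|^2\le C\langle N_>\rangle_\Phi$. Replacing $\Phi$ by $W_y\Psi$ in $\tilde A_l\Phi$ costs at most $C{\cal E}$. Finally, $\tilde A_l$ integrates two coordinates over $B_y$, where $W_y$ is constant, and it agrees with $A_l$ on $\Psi$. Hence $\|\tilde A_lW_y\Psi\|\le\|A_l\Psi\|$, and
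\begin{equation}
\langle H_L+N_>\rangle_\Phi\le C\langle H_L\rangle_\Psi+C{\cal E}.
\label{half}
\end{equation}

To estimate ${\cal E}$, I pass from $W$ to $W_y$ by lifting the electrons of $I$ one at a time. Electron $i$ starts in a box which it occupies alone. One step moves the place where it is added, with maximal spin, from a box $P'$ to its parent $P$, until $P_y$ is reached. Electrons lifted earlier are added afterwards and take no part. A step involves three spins: that of $i$, that of the remaining electrons of $P'$, and that of the other half of $P$. At given $e_P$ and $S_P^z$, let $b'$ and $b$ be the unit vectors before and after the step, or zero if they do not exist.

Their overlap $\zeta$ is nonnegative. Indeed, let $\psi$ be the polynomial (\ref{schwinger}) without $i$, and let $P'$ be the half numbered $k$. At highest weight $b\propto|\!\uparrow\rangle\otimes\psi$ and $b'\propto u_k\psi$. Thus $\zeta$ is a positive multiple of $\langle\psi|\partial_{u_k}u_k\psi\rangle=\|u_k\psi\|^2$.

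Let $\Theta_P$ project on the states in which $i$ and the total spin $S$ of the remaining electrons of $P$ couple to $S-\frac12$. Then $b'-\zeta b=\Theta_Pb'$ and $b-\zeta b'=\Theta_{P'}b$, so that
\begin{equation}
(1+\zeta)(b'-b)=\Theta_Pb'-\Theta_{P'}b .
\end{equation}
The nonzero vectors $b$ are orthonormal, as are the $b'$. One step therefore changes the image of $\Psi(x)$ by at most $\|\Theta_P\Psi(x)\|+\|\Theta_{P'}\Psi(x)\|$. It changes nothing if the other half of $P$ is empty. If $n'$ electrons remain in $P$, the sum of $\Pi_{ij}$ over them commutes with $\Theta_P$ and equals $n'/4+(S+1)/2$ on its range. Hence $\Theta_P\le4\sum_j\Pi_{ij}/(n'+2)$. The full number of electrons in $P$ is $n_P\le n'+k_y$, so
\begin{equation}
\|\Theta_P\Psi(x)\|^2\le\frac{4k_y}{n_P}\sum_{j\in P}s_{ij}.
\label{theta}
\end{equation}

Only some boxes occur in the lifting. If ${\bf x}_i\in P\subseteq P_y$, the half of $P$ containing ${\bf x}_i$ does not contain $B_y$. Thus ${\bf x}_i$ is within distance $2$ of an edge of that half. Let $\iota_{ig}$ be the indicator of this last event for the generation $g$ box $P_{ig}\ni{\bf x}_i$. Let $w_i\ge1$ count the electrons within distance $12$ of ${\bf x}_i$. Boxes with $r_g<8$ give at most $2w_i$ nonzero terms, and $k_y\le w_i$ for $i\in I$. Sum Eq.~(\ref{theta}) over the steps, using the Schwarz inequality with weights $r_g^{-\epsilon}$, where $\epsilon=(1-\alpha)/3$. Integration over ${\bf y}$ gives
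\begin{align}
{\cal E}&\le C\Big[\sum_iw_i^5\!\!\sum_{|{\bf x}_j-{\bf x}_i|<12}\!\!s_{ij}\Big]
+C\sum_{g:\,r_g\ge8}r_g^\epsilon\,[K_g],\nonumber\\
K_g&=\sum_i\frac{w_i^3\,\iota_{ig}}{n_{P_{ig}}}\sum_{j\in P_{ig}}s_{ij}.
\label{cost}
\end{align}

The random origin makes $K_g$ small. Write $r=r_g$ and take any $R\in[4r,8r]$. Consider the terms of $K_g$ with $|{\bf x}_i-{\bf z}|\le r$. The disk $D$ contains every box of generation $g$, for any origin, through any electron $j$ appearing in them. The transposition identity $(ij)=(ik)(jk)(ik)$ implies $\sqrt{s_{ij}}\le2\sqrt{s_{ik}}+\sqrt{s_{jk}}$. Averaging its square over $k\in D$,
\begin{equation}
s_{ij}\le8(\bar s_i+\bar s_j),\qquad
\bar s_i=\frac1{n_D}\sum_{k\in D}s_{ik},
\end{equation}
and $\sum_{i\in D}\bar s_i=2h_D$. The term $\bar s_i$ is multiplied by $\iota_{ig}$, whose average over origins is at most $C/r$. The term $\bar s_j$ is multiplied by at most the fraction of the electrons of $P_{jg}$ which have $\iota=1$.

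Those electrons lie in at most eight strips of width $2$ inside the box. Consider a vertical strip $[\tau,\tau+2]$ and slide the grid horizontally. Then $\tau$ is uniform on an interval of length at least $r/2$. Let $\nu(\tau)\ge1$ count the electrons in this row of boxes with abscissa between that of $j$ and $\tau$. When the strip is to the right of $j$, the fraction in it is at most
\[
\frac{\nu(\tau+2)-\nu(\tau)}{\nu(\tau+2)}\le\ln\frac{\nu(\tau+2)}{\nu(\tau)} .
\]
The integral over $\tau$ telescopes to at most $2\ln n_D$. Strips to the left give the same, and those containing $j$ give at most $2$. Horizontal strips are treated likewise. The average fraction is thus at most $C(1+\ln n_D)/r$, however uneven the configuration.

Put $w_D=\max_{i\in D}w_i$, so that $n_D\le CR^2w_D$. Each $i$ is counted for an area at least $cr^2$ of centers ${\bf z}$. With an overbar for the average over origins,
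\begin{equation}
\overline{K_g}\le C\,\frac{\ln r}{r^3}\int d^2{\bf z}\;w_D^4\,h_D .
\label{avg}
\end{equation}
The first term of Eq.~(\ref{cost}) is directly bounded by $C\int d^2{\bf z}\,[w_D^6h_D]$ for any $R\in[16,32]$.

The Pauli principle disposes of $w_D$. At fixed ${\bf x}_i$ and ${\bf x}_j$, $\Pi_{ij}\Psi$ is an antisymmetric LLL state of the other electrons. The LLL field operator is bounded, so the $k$ particle density of any such normalized state is at most $C^k$. The number of electrons in a disk of radius $13$ therefore has bounded moments of every order. Covering $D$ by $CR^2$ such disks gives
\[
[w_D^kn_Dh_D]\le C_kR^2[n_Dh_D],\quad [n_D^2h_D]\le CR^2[n_Dh_D].
\]
The second bound and $[n_Dh_D]^2\le[h_D][n_D^2h_D]$ imply $[n_Dh_D]\le CR^2[h_D]$. Hence $[w_D^kh_D]\le C_kR^4[h_D]$. H\"older's inequality with $k\ge24/\epsilon$ then gives $[w_D^6h_D]\le CR^\epsilon[h_D]$. Insert this in Eqs.~(\ref{cost}) and (\ref{avg}), and average each term over its interval of $R$:
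\begin{equation}
\overline{\cal E}\le C\int_1^\infty\!\frac{dR}{R^{4-3\epsilon}}
\int\! d^2{\bf z}\,[h_D]=C\langle H_X\rangle_\Psi .
\end{equation}
With Eq.~(\ref{half}) this proves Eq.~(\ref{goal}), and so Eq.~(\ref{main}).

Eq.~(\ref{Lgap}) is obtained by carrying a result of Scheer and Khalaf~\cite{SK} to the torus. In the plane, let $Q_M$ remove a pair of relative angular momentum $1$ and total angular momentum $M\ge1$, so that $H_L=\sum_MQ_M^\dagger Q_M$. With a suitable choice of signs,
\[
T\equiv\tfrac12[c_0,H_L]=\sum_M\kappa_Mc_M^\dagger Q_M,\quad
\kappa_M=\sqrt{M/2^{M+1}} .
\]
Let $T_1$ be the part with $M\le22$. Their exact certificate, which is Eqs.~(37), (44), and (58) of Ref.~\cite{SK} at infinite flux, is the identity
\begin{align}
&\sum_{M\le15}Q_{15}^\dagger Q_M^\dagger Q_MQ_{15}+2T_1^\dagger T_1-Q_1^\dagger Q_1\nonumber\\
&\qquad=\omega_1Q_1^\dagger Q_1+\sum_jO_j^\dagger O_j+Y .
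\label{cert}
\end{align}
It involves finitely many orbitals. Every term of each $O_j$ has some $Q_M$ as its right hand factor. $Y$ is a sum of commutators of translation generators with number conserving polynomials. The constant satisfies $\omega_1-\omega_2>1/100$, where $\omega_2=4\sum_{M\le22}\kappa_M\sum_{M>22}\kappa_M$.

Center these operators at ${\bf y}$, periodize their orbitals, and write ${\cal S}=\int d^2{\bf y}/\pi$ over the torus. Images of a pair which shift its relative coordinate have Gaussian small overlap with it. The two particle operator defining $H_L$ is therefore $VV^\dagger$, where $V$ embeds the center of mass Landau level and $V^\dagger V=1+o(1)$ as $L\to\infty$. The translates of any normalized center of mass orbital resolve the identity. It follows that ${\cal S}\,Q_M^\dagger Q_M=H_L$ for every $M$, and that $\sum_{M\le15}Q_M^\dagger Q_M\le(1+o(1))H_L$. Sorting the terms of $H_L^2$ by the number of electrons shared between two pairs gives
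\begin{equation}
H_L^2\ge{\cal S}\big(Q_{15}^\dagger H_LQ_{15}+2T^\dagger T\big)-(1+o(1))H_L .
\end{equation}
The series for $T$ still holds, because its single contraction is a sum over images of the planar one. The norms $\|c_M\|$ are at most $C(1+M)$ and tend to one at fixed $M$. By the Schwarz inequality, replacing $T$ by $T_1$ costs at most $(\omega_2+o(1))H_L$.

Now use Eq.~(\ref{cert}). Its normal ordered form survives periodization exactly, and $Y$ becomes a total derivative in ${\bf y}$. Undoing the normal ordering involves only anticommutators of operators standing between a $Q^\dagger$ and a $Q$. These differ from their planar values by $o(1)$, so after applying ${\cal S}$ the error is bounded by $o(1)H_L$. Thus $H_L^2\ge(\omega_1-\omega_2-o(1))H_L$, uniformly in $N$ and the twists. This completes the proof of Eqs.~(\ref{Lgap}) and (\ref{charge}).

The neutral spectrum at $N=N_\phi/m$ has no such gap. Let $\bar\rho_{\bf q}=\sum_ie^{i{\bf q}\cdot{\bf X}_i}$. A translation by $2\pi m/L$ along either axis acts as a scalar on the Laughlin multiplet~\cite{HR}, so
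\begin{equation}
\langle\Phi_L'|\bar\rho_{\bf q}|\Phi_L\rangle=0\qquad(0<q<L/m).
\label{select}
\end{equation}
Drop $U$ again, and act on $\Psi_\chi$ with $N^{-1/2}\sum_i\sigma_i^-e^{i{\bf q}\cdot{\bf X}_i}$, where $\sigma^-$ turns one $\chi_\mu$ into the orthogonal spinor. The result is normalized, and by Eq.~(\ref{select}) it is orthogonal to all ground states.

On the orbitals in $A_l({\bf y})$, $e^{i{\bf q}\cdot{\bf X}}=e^{i{\bf q}\cdot{\bf y}}+O(q)$. The leading term produces another zero mode, so this state has $\langle H_L\rangle\le Cq^2$. Moreover $\|(e^{i{\bf q}\cdot{\bf X}_i}-e^{i{\bf q}\cdot{\bf x}_i})\Phi_L\|^2=2(1-e^{-q^2/4})$, so Eq.~(\ref{tail}) bounds $\langle H_X\rangle$ by $C(q^\alpha+q^2)$. Each pseudospin thus carries a Goldstone mode of energy
\begin{equation}
\omega(q)\le Cq^\alpha\qquad(q\le1).
\end{equation}
Conversely, the disks with $R>L$ cost at least $cL^{-\alpha}$ unless every total pseudospin is maximal, in which case Eq.~(\ref{Lgap}) applies. At $\nu=1/3$ the neutral gap is therefore exactly of order $L^{-\alpha}$.

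The Hall hexatic is the case $p=6$ of the $p$--atic model, which I describe for any even $p$. Its density is uniform as $L\to\infty$, by Eq.~(\ref{select}). The operator $a^p$ is the $p$th harmonic of the electron's kinetic momentum, and
\begin{equation}
\frac1N\sum_i\langle a_i^p\rangle=\sqrt{p!\,f(1-f)}\;e^{i\phi}.
\label{patic}
\end{equation}
For $0<f<1$ the rotation group is broken to its $p$--fold subgroup. The order is also present in the bonds. Guiding centers and pseudospins factorize in Eq.~(\ref{ground}), so the static structure function is
\begin{align}
S({\bf q})&=1-F({\bf q})^2\,\{1-\bar S({\bf q})\},\nonumber\\
F({\bf q})&=e^{-q^2/4}\{1-f+fL_p(q^2/2)\nonumber\\
&\hspace{5em}+\beta\,q^p\cos p(\theta-\theta_0)\}.
\end{align}
Here $\bar S=\|\bar\rho_{\bf q}\Phi_L\|^2/N$, $L_p$ is a Laguerre polynomial, and $\beta=2\sqrt{f(1-f)/2^pp!}$. The angle of ${\bf q}$ is $\theta$, and $\phi$ fixes the axis $\theta_0$. The estimate used for the Goldstone mode bounds the energy of $\bar\rho_{\bf q}\Phi_L$ by $CNq^2$. At $\nu=1/3$, Eqs.~(\ref{Lgap}) and (\ref{select}) then give $\bar S\le Cq^2$, as in single mode theory~\cite{GMP}. The part of $S$ which depends on the axis is
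\begin{equation}
\delta S({\bf q})=-2\beta\,q^p\cos p(\theta-\theta_0)+O(q^{p+2}).
\end{equation}
Ref.~\cite{Balents} predicted a modulation of order $q^{p+2}$ and attributed it to incompressibility. This example shows that incompressibility alone does not supply the extra factor $q^2$.

In the Hall crystal the phases $\phi_\mu$ are displacements. The physical density $\rho_{\bf q}=\sum_ie^{-i{\bf q}\cdot{\bf r}_i}$ connects different Landau levels. By Eq.~(\ref{select}), the matrix element from $t'$ to $t$ contributes to its expectation only at ${\bf q}=\sum_\mu(t'_\mu-t_\mu){\bf G}_\mu$. At each of ${\bf K}_\pm={\bf G}_2\pm{\bf G}_1$ there is a single such term. With $A=\prod_\mu\sqrt{f_\mu(1-f_\mu)}$,
\begin{align}
|\langle\rho_{{\bf K}_+}\rangle|/N&=A\,K_+^3\,e^{-K_+^2/4}/\sqrt{48},\nonumber\\
|\langle\rho_{{\bf K}_-}\rangle|/N&=A\,K_-\,|1-K_-^2/4|\,e^{-K_-^2/4}.
\label{bragg}
\end{align}
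For $A\ne0$ and $K_-\ne2$ there are Bragg peaks at two independent wavevectors. The ${\bf G}_\mu$ are unrelated to the density, so the unit cell need not hold an integer number of electrons.

The Hall smectic has one such phase and is uniform along its layers. The same calculation gives
\begin{equation}
|\langle\rho_{{\bf G}_1}\rangle|/N=\sqrt{f(1-f)/2}\;G_1e^{-G_1^2/4}.
\label{smectic}
\end{equation}

The order does not rest on a favorable choice among degenerate states. Fix the populations at $Nf_\mu$, with $0<f_\mu<1$. Exactly $m$ ground states remain. As $N\to\infty$, their two particle pseudospin density matrix tends to the average over $\phi_\mu$ of that of $\Psi_\chi$. In \emph{every} one of them, the mean square order parameter is thus asymptotically at least the squared modulus of Eq.~(\ref{patic}), (\ref{bragg}), or (\ref{smectic}).

A sliding Wigner crystal also has $\sigma_{xy}=\nu e^2/h$, so the Hall conductance must be computed with the order pinned. Add the one body field
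\begin{equation}
H_{\rm pin}=\lambda\,U\sum_{i,\mu}\big(1-|\chi_\mu\rangle\langle\chi_\mu|\big)_i\,U^\dagger ,
\end{equation}
which is a $p$--fold anisotropy or a periodic substrate. It is nonnegative, so Eq.~(\ref{charge}) still holds. It also commutes with $H$ and counts flipped pseudospins. At $\nu=1/3$, any $\lambda>0$ therefore leaves three ground states below a gap of at least $\min(\lambda,1/100)$, for all twists. The Landau level raising operators and $U$ preserve each boundary condition. The map $\Phi_L\mapsto\Psi_\chi$ is thus an isomorphism of bundles over the torus of twists. The Laughlin bundle has rank three and Chern number one, and the twist averaged Kubo conductance is their ratio~\cite{NTW}. All three pinned states have
\begin{equation}
\sigma_{xy}=e^2/3h .
\end{equation}

How close are these models to real electrons? Degenerate orbital levels do occur in the chiral model of rhombohedral graphene multilayers~\cite{MM}. The interactions in Eq.~(\ref{ham}) are designed, however, and nothing is proved here for the Coulomb potential or for a single Landau level. The crystal and smectic break translations spontaneously, but their axes are set by the hamiltonian. The hidden SU(2) makes the energy independent of the populations, so the mode dispersions need not be the linear ones of Ref.~\cite{Balents}. I have not treated perturbations which break this symmetry, or the transitions out of the liquid, and I have not evaluated $c$. For $m>3$, Eq.~(\ref{main}) reduces the charge gap to that of the ordinary Laughlin liquid.

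The sharpest remaining question concerns the exchange. The proof used the factor $1/n_D$ in Eq.~(\ref{HX}) to keep the pseudospins stiff in nearly empty regions. It used $\alpha<1$ to pay for the sharp edges of the boxes. Removing both conditions would prove that skyrmions in the short range two body ferromagnet at $\nu=1/3$ have a finite energy.

\end{document}
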